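# Fluid Antenna Multiple Access on Planar Apertures: Unlimited Users and the Sharp Outage Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluid antenna multiple access (FAMA) serves many users on one channel by letting each receiver move to a port where the interference has faded. Its multiplexing gain was predicted to grow linearly with the number of ports $N$, but the prediction rests on a simplified correlation model. This paper settles the question under the exact Jakes model. A linear aperture supports only boundedly many users at any given outage level, however many ports it has. A planar aperture of any fixed size supports a number of users proportional to $N$, provided that the outage target exceeds the probability that the aperture contains no null of the interference. We then determine the optimal outage exponent of every convex planar aperture up to constant factors, for all port numbers and loads, and obtain its sharp constant when ports are abundant. In particular, the outage floor of an aperture of size $W$ wavelengths is $(\ln W)^{-(1+o(1))M}$, where $M$ is twice the perimeter in wavelengths. This also gives the hole probability for the phase singularities of Berry's complex random wave.

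**Index Terms:** FAMA, Fluid antennas, Jakes model, Multiplexing gain, Outage, Random waves.

## I. Introduction

Multiuser MIMO separates users by precoding, which requires channel knowledge and many RF chains at the base station. Wong and Tong [1] proposed a much lighter alternative. Each user has a single antenna that can be switched among $N$ ports, and it picks the port with the largest instantaneous signal-to-interference ratio (SIR). The scheme is now called fast FAMA. With $N_{\rm I}$ interferers and SIR target $\gamma$, they predicted a multiplexing gain of order $\min\{N_{\rm I}+1,N/\gamma\}$ on an aperture of any size.

In [1], the ports are conditionally independent given a reference port, which does not reproduce the Jakes covariance. Better approximations were developed in [2], [3]. For the exact model, Psomas *et al.* [4] bounded the outage of a linear aperture by level crossings, and Smith *et al.* [5] studied high-SNR probabilities of multidimensional apertures for a single user. Most recently, Fraidenraich *et al.* [6] gave an exact outage series for finitely many ports and found the maximum load of a linear aperture under exponential correlation. Dense ports under Jakes correlation are treated there by simulation. The original question has thus remained open.

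> *How many users can one fluid antenna tolerate, with how many ports, and at what reliability?*

The answer depends on the dimension of the aperture. The interference is a complex field, so its vanishing imposes two real conditions. It almost surely has no zero on a given curve, but in the plane it has on average $\pi$ zeros per square wavelength [7]. At such a null, all interferers cancel at once. Near-complete interference suppression by a single movable antenna was observed numerically in [8].

The difficult part is reliability, because an aperture may contain no null. This is a hole probability problem. Such problems are classical for Gaussian analytic functions [9] and were recently studied for critical points of smooth Gaussian fields [10]. For the nulls of a monochromatic wave, the mean and the fluctuations are known [7], [11], but to our knowledge the hole probability is not. The field is far from locally independent, since a large aperture contains of order $W^2$ nulls and only of order $W$ significant modes.

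Our main findings are as follows.

- The law predicted in [1] fails on every curve, and it holds up to constants on every convex planar aperture.
- The hole probability $H$ is an exact threshold. Outage targets above $H$ admit $\Theta(N/\gamma)$ users, while targets below $H$ admit boundedly many.
- The outage exponent grows like $N/(\gamma N_{\rm I})$ until it reaches the order of the number of modes $M$. Beyond that point it grows only doubly logarithmically in $N$.
- The exponent saturates at $(1+o(1))M\ln\ln W$ under heavy load. The shape of the aperture enters only through its perimeter.

Section II describes the model and Section III presents the results. Section IV gives numerical examples, and Section V concludes. The proofs are in the appendices.

## II. Network Model

### A. Fluid Antenna Channel

Positions are measured in units of $\lambda/2\pi$, where $\lambda$ is the wavelength. Fix a compact convex set $\Omega\subset\mathbb R^2$ with the origin in its interior and with perimeter $\ell_\Omega$. The aperture of size $W$ is $\Omega_R=R\Omega$, where $R=2\pi W$. We put
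$$M=R\ell_\Omega/\pi=2W\ell_\Omega .$$
For example, a $W\lambda\times W\lambda$ square has $M=8W$.

Let $d\omega$ be the uniform probability measure on the unit circle, and let $v_x(\omega)=e^{\mathrm i\omega\cdot x}$. Under 2-D isotropic scattering, the channel at position $x$ is $g(x)=\xi(v_x)$, where $\xi$ is complex white noise on the circle. Hence
$$\mathbb E\,g(x)\overline{g(y)}=J_0(|x-y|),\qquad \nabla^2g+g=0 .$$

### B. FAMA

There are $N_{\rm I}\ge1$ interferers with unit-modulus symbols, whose channels are independent copies of $g$. Their sum is $\sqrt{N_{\rm I}}\,h(x)$, where $h$ is an independent copy of $g$; see [6, Prop. 1]. As in [1], noise is neglected and the receiver knows which port has the best SIR.

We take $\gamma\ge1$ and define the *load* $\tau=\gamma N_{\rm I}\ge1$. A port set $\mathcal P$ has outage probability
$$\varepsilon(\mathcal P,\tau)=\Pr\big(|g(x)|^2\le\tau|h(x)|^2\ \text{for all }x\in\mathcal P\big).$$
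Let $\varepsilon^*(N,\tau)$ be the infimum over all sets of at most $N$ ports in $\Omega_R$. The value $N=\infty$ stands for $\mathcal P=\Omega_R$. The multiplexing gain is $m=(N_{\rm I}+1)(1-\varepsilon)$, and $m^*$ is its value at $\varepsilon^*$. Finally,
$$H=\Pr(h\text{ has no zero in }\Omega_R).$$

## III. Main Results

We begin with limits that no port layout can beat. For a straight line, part (b) below is contained in [4, Theorem 3].

**Theorem 1.** *(a) Every set of $N$ ports satisfies*
$$\varepsilon\ge\max\Big\{1-\frac N{1+\tau},\ \exp\Big(-\frac{\pi^2N}{6\tau}\Big)\Big\}.$$
*(b) If the ports lie on a $C^1$ curve of length $L\lambda$, then, whatever their number,*
$$1-\varepsilon\le(1+\pi L/\sqrt2)/\sqrt\tau .$$

*Proof:* See Appendix A. □

On a curve, therefore, $m=O(\sqrt{N_{\rm I}/\gamma})$ even with infinitely many ports. The plane behaves differently.

**Theorem 2.** *For every $W>0$ we have $0<H<1$, and $\varepsilon^*(\infty,\tau)\uparrow H$ as $\tau\to\infty$. For every $\varepsilon>H$ there is $a>0$ such that, for all $\tau\ge1$, a square grid of spacing $a/\sqrt\tau$ in $\Omega_R$ has outage probability at most $\varepsilon$.*

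*Proof:* See Appendix B. □

**Corollary 1.** *Fix the aperture, and let $N_{\rm I}^{\max}$ be the largest number of interferers for which some $N$-port layout has outage at most $\varepsilon<1$. If $\varepsilon<H$, then $N_{\rm I}^{\max}$ is bounded in $N$. If $\varepsilon>H$, then for some $c>0$ independent of $N$ and $\gamma$,*
$$\Big\lfloor\frac{cN}{\gamma}\Big\rfloor\le N_{\rm I}^{\max}\le\frac{\pi^2N}{6\gamma\ln(1/\varepsilon)} .$$
*Moreover, $m^*\asymp\min\{N_{\rm I}+1,N/\gamma\}$, with constants depending only on the aperture.*

*Proof:* The grid in Theorem 2 has $O(\tau)$ ports. The claims follow from Theorems 1 and 2, together with (3) in Appendix B for the lower bound on $m^*$. □

Noise does not change this threshold behaviour. At average SNR $\Gamma$, a null $z$ offers SINR $\Gamma|g(z)|^2$ regardless of $N_{\rm I}$. The proof of Theorem 2 then applies with $H$ replaced by the probability that no null has $\Gamma|g(z)|^2>\gamma$.

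The next theorem is our main result. Write $\ln^+s=\max\{\ln s,0\}$.

**Theorem 3.** *Let $B=\ln\min\{N/(\tau M),\,R\}$. As $B\to\infty$, uniformly in $R$, $N\le\infty$ and $\tau\ge1$,*
$$\ln\frac1{\varepsilon^*(N,\tau)}=(1+o(1))\,M\Big[\ln B+\ln^+\frac B\tau\Big].\tag{1}$$
*Independent uniformly placed ports attain (1) on average.*

*Proof:* The converse is in Appendix C, and achievability is in Appendices D–F. □

**Corollary 2.** *As $W\to\infty$,*
$$\ln(1/H)=(1+o(1))\,M\ln\ln W .$$

*Proof:* Take $N=\infty$ in (1) and let $\tau\to\infty$. □

Each term in (1) has a physical meaning. The interference can avoid nulls by resembling one plane wave. This requires its $M$ modes to be attenuated in power by a factor of about $B$, which has probability about $B^{-M}$. If $\tau<B$, the desired signal must also be attenuated, by a factor $B/\tau$. The substance of the theorem is that no other mechanism is cheaper.

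The remaining parameter ranges are covered up to constants.

**Theorem 4.** *For all $W\ge1$, $1\le N\le\infty$ and $\tau\ge1$, with constants depending only on $\Omega$,*
$$\ln\frac1{\varepsilon^*(N,\tau)}\asymp\min\Big\{\frac N\tau,\ W\ln\ln\Big(16+\min\Big\{\frac N{\tau W},W\Big\}\Big)\Big\}.\tag{2}$$

*Proof:* See Appendix G. □

Thus, for $e^{-cW}\le\varepsilon\le1/2$, the number of ports needed is of order $\gamma N_{\rm I}\ln(1/\varepsilon)$. Much smaller outage targets cost doubly exponentially in $M^{-1}\ln(1/\varepsilon)$, until the floor is reached.

## IV. Numerical Results

The figures here are evaluations of the bounds; no simulation is involved. Take $\gamma=10$ and $\varepsilon=0.1$.

By Theorem 1(b), a line of length $2\lambda$ tolerates at most 3 interferers. With 100 interferers, its outage probability exceeds $0.82$ for every $N$.

By Theorem 1(a), no layout of any shape handles 100 interferers at this target with fewer than 1400 ports. Any planar aperture with $H<0.1$ handles every number of interferers with a proportional number of ports. For scale, a $2\lambda\times2\lambda$ square contains $4\pi\approx12.6$ nulls on average.

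Because $\ln\ln W$ grows so slowly, (1) should not be used as a numerical approximation for small apertures.

## V. Conclusion

Under exact Jakes correlation, the linear multiplexing law of FAMA holds on planar apertures and fails on linear ones. Its reliability is limited by the hole probability of the interference nulls, whose exponent we determined along with the tradeoff among ports, load and aperture.

The results assume ideal symbol-level port selection, as in [1] and [6]. How closely a practical receiver can approach them is a separate question; see [12]. The sharp constant in (2) when $N/\tau=O(W)$ also remains open.

## Appendices

Below, $c$ and $C$ are positive constants that may depend on $\Omega$ and on an accuracy parameter $\eta$, and $\Lambda=N/\tau$. We write $p$ for the fraction of the area of $\Omega_R$ on which $|g|^2>\tau|h|^2$. Placing the ports independently and uniformly gives $\varepsilon^*\le\mathbb E(1-p)^N$.

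### A. Proof of Theorem 1

(a) One port succeeds with probability $1/(1+\tau)$, so the first bound is a union bound.

The Gaussian correlation inequality [13] states that a centered Gaussian measure of an intersection of closed symmetric convex sets is at least the product of their measures. Applying it to $g$, given $h$, yields $\varepsilon\ge\mathbb E\prod_{x\in\mathcal P}(1-e^{-\tau|h(x)|^2})$. By Jensen's inequality,
$$\ln\varepsilon\ge-N\sum_{l\ge1}\frac1{l(1+l\tau)}\ge-\frac{\pi^2N}{6\tau}.$$

(b) Parametrize the curve by arc length in wavelengths. At each point, the derivatives of $|g|$ and $|h|$ are independent $\mathcal N(0,\pi^2)$ variables, independent of the values. By Rice's formula [14], $|g|-\sqrt\tau|h|$ has on average $\pi\sqrt\tau/(\sqrt2(1+\tau))$ upcrossings of zero per wavelength. Success requires either an upcrossing or success at the initial point. □

### B. Proof of Theorem 2

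The mean number of zeros is positive [7], so $H<1$. Appendix C shows that $\varepsilon^*(\infty,1)>0$ for large $R$, and hence for all $R$ by monotonicity.

If $h$ has no zero in $\Omega_R$, compactness gives outage for all large $\tau$. If $h$ has a zero, then almost surely $g\ne0$ there, and outage never occurs. This proves the monotone limit, and also $H>0$.

Almost surely $h$ has no zero on $\partial\Omega_R$, by Bulinskaya's lemma [14]. Near an interior zero $z$, we have $|h(x)|=O(|x-z|)$ and $|g(x)|\ge|g(z)|/2$. Hence there is a random $\varrho\ge0$, with $\Pr(\varrho>0)=1-H$, such that for every $\tau\ge1$ the successful positions contain a disc of radius $\varrho/\sqrt\tau$.

The grid therefore has outage at most $\Pr(\varrho\le a)$, which tends to $H$ as $a\downarrow0$. Also $p\ge\pi\varrho^2/(\tau|\Omega_R|)$, so for a fixed aperture
$$1-\varepsilon^*(N,\tau)\ge c\min\{1,\Lambda\}.\tag{3}$$
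□

### C. Proof of Theorem 3: Converse

We shrink the significant modes and then apply a correlation inequality, a device going back to Gluskin [15].

*Counting modes.* Let $d_\Omega(\omega)$ be the width of $\Omega$ perpendicular to $\omega$. Cauchy's formula gives $\int d_\Omega\,d\omega=\ell_\Omega/\pi$.

Cut the circle into $\lceil R^{2/3}\rceil$ arcs of equal length $\vartheta$. On the arc centered at $\omega_0$, with angular coordinate $\varphi$, we have for $x\in\Omega_R$
$$v_x=v_x(\omega_0)\,e^{\mathrm i\varphi\,x\cdot\omega_0^\perp}+O(R^{-1/3}).$$
The number $\vartheta\,x\cdot\omega_0^\perp/2\pi$ ranges over an interval of length $\vartheta Rd_\Omega(\omega_0)/2\pi$. Keep those Fourier modes $e^{2\pi\mathrm il\varphi/\vartheta}$ of the arc whose index $l$ is within $R^{1/6}$ of this interval. The discarded coefficients decay like the reciprocal of the distance to the interval. The kept modes of all arcs therefore span a space $V$ with
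$$n=\dim V\le(1+o(1))M,\qquad \operatorname{dist}(v_x,V)^2\le CR^{-1/6}\quad(x\in\Omega_R).$$

*Change of measure.* For $\sigma\le1$, let $h^\sigma$ be obtained by multiplying the $V$-component of the white noise by $\sigma$. The law of the original noise is at least $\sigma^{2n}$ times the law of the modified noise.

Let $F(x)$ be twice the average of $e^{\mathrm i\omega\cdot x}$ over an arc of length $c/R$. Then $|F|\ge1$ on $\Omega_R$, and the squared Cameron–Martin norm of $F$ is $O(R)$.

Take $\sigma^2=1/(200B)$ and $\sigma'^2=\min\{1,\tau/(200B)\}$. The Cameron–Martin formula gives
$$\varepsilon(\mathcal P,\tau)\ge(\sigma\sigma')^{2n}e^{-CR}\;\mathbb E\Big[e^{-Z}\,\mathbf 1\big\{|g^{\sigma'}|\le\sqrt\tau\,|h^\sigma+F|\text{ on }\mathcal P\big\}\Big],$$
where $Z$ is a real linear functional of the noise in $h^\sigma$. The prefactor has the exponent in (1). It remains to bound the expectation below by $e^{-CM}$.

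Put $\tau'=\max\{\tau,100B\}$. Since $B\le\ln R$, on $\Omega_R$ we have $\operatorname{Var}h^\sigma\le1/(100B)$ and $\operatorname{Var}g^{\sigma'}\le\tau/\tau'$.

*Case $B=\ln R$.* Consider the symmetric event that $|h^\sigma|\le1/2$ and $|g^{\sigma'}|\le\sqrt\tau/2$ throughout $\Omega_R$. A $1/R$-net has $O(R^4)$ points, and at each of them either field exceeds half its bound with probability at most $R^{-6}$. The derivatives of the fields have variance at most one, so their gradients are at most $\sqrt R$ throughout $\Omega_R$ with probability tending to one.

The event thus has probability tending to one. The conditional mean of $Z$ on it is zero, and Jensen's inequality finishes this case.

*Case $B=\ln(\Lambda/M)$.* Let $\psi(s)=-\ln(1-e^{-s})$. As in Appendix A, the expectation is at least
$$\exp\Big(-\sum_{x\in\mathcal P}\mathbb E\,\psi\big(\tau'|h^\sigma(x)+F(x)|^2\big)\Big).$$
On the disc $|z|\le1/2$, the density of $h^\sigma(x)+F(x)$ is at most $Ce^{-B}$. Also $\int_{\mathbb C}\psi(\tau'|z|^2)\,d^2z=\pi^3/(6\tau')$ and $\psi(\tau'/4)\le Ce^{-B}/\tau$. The sum is therefore at most $CNe^{-B}/\tau=CM$. □

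### D. A Small-Ball Bound for Sums of Wave Packets

Achievability has three steps. Appendix E shows that a wave with few peaks has abnormally large empirical characteristic functions. Their moments are small-ball probabilities, which we bound here. Appendix F converts peaks into successful ports.

Let $\mathcal H$ be the real Hilbert space of $\phi\in L^2(d\omega)$ with $\phi(-\omega)=\overline{\phi(\omega)}$. Let $G$ be standard Gaussian noise on $\mathcal H$, so that $G(\phi)\sim\mathcal N(0,\|\phi\|^2)$. With hats denoting Fourier coefficients on the circle, put
$$\mathcal A=\Big\{P\in\mathcal H:\ 1\le\hat P(0)\le2,\ \sum_le^{|l|}|\hat P(l)|\le C_*\Big\},$$
where $C_*$ is an absolute constant fixed in Lemma 4.

Let $\mathcal V_\delta$ be the set of measurable $\nu(y,\omega)\ge0$ on $\Omega\times S^1$ that are even in $\omega$ and satisfy
$$|\hat\nu(y,l)|\le C_*^2e^{-|l|},\qquad\int_\Omega\min\{1,\hat\nu(y,0)\}\,dy\ge(1-\delta)|\Omega| .$$
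Extend $\nu$ by zero outside $\Omega$, and let $X(y,\omega)=\int_{\mathbb R}\nu(y+r\omega,\omega)\,dr$. For a bounded real $f(y,\omega)$ that is even in $\omega$, define
$$\alpha(y)=\int\nu f\,d\omega,\qquad\beta(y)=\int\nu f^2X\,d\omega,\qquad\mathcal J(\nu,f)=\int_\Omega\Big(\alpha-\frac\beta2\Big)dy .$$
In polar coordinates, with $e$ the direction of $y'-y$,
$$\beta(y)=\frac1\pi\int_\Omega\frac{\nu(y,e)f(y,e)^2\,\nu(y',e)}{|y'-y|}\,dy'.\tag{4}$$

**Lemma 1.** *For every $\eta>0$ there are $\delta>0$ and finitely many smooth $f$, even in $\omega$, such that each $\nu\in\mathcal V_\delta$ has $\mathcal J(\nu,f)>(1-\eta)\ell_\Omega/2\pi$ for one of them.*

*Proof:* Fix $\nu$. Take $f=1/(X+\epsilon)$, let $\epsilon\downarrow0$, and approximate each such $f$ boundedly by smooth functions. This gives
$$\sup_f\mathcal J\ge\frac12\iint_{X>0}\frac\nu X\,dy\,d\omega=\frac12\int\big|\{\text{lines of direction }\omega\text{ with }X>0\}\big|\,d\omega .$$
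The set $U=\{y:\hat\nu(y,0)>0\}$ misses an area of at most $\delta|\Omega|$. For $y\in U$, the function $\nu(y,\cdot)$ is analytic and nonzero, so it is positive almost everywhere. Hence $X>0$ on almost every line that meets $U$ in positive length.

Chord length is a concave function of the offset of a line. Any fraction $\theta$ of the parallel lines meeting $\Omega$ therefore covers an area of at least $\theta^2|\Omega|/2$. By Cauchy's formula, $\sup_f\mathcal J\ge(1-\sqrt{2\delta})\ell_\Omega/2\pi$. Choose $\delta$ with $\sqrt{2\delta}<\eta$.

The set $\mathcal V_\delta$ is weak-$*$ compact, and $\mathcal J(\cdot,f)$ is weak-$*$ continuous on it. To see the continuity, expand both copies of $\nu$ in (4) in their uniformly convergent Fourier series. Each term of $\int\beta$ is then a bilinear form with a kernel in $L^1(\Omega^2)$, and such a kernel is a limit of finite sums of products. A finite subcover completes the proof. □

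Given $t\ge1$, $\Delta\ge2$ and an integer $K\ge1$, define
$$\Theta_k=t\Delta^k,\qquad n_k=t^2\Delta^k\qquad(1\le k\le K).$$
Let $\mathcal Q_k$ consist of those cells of a square grid with cell area $Rn_k$ that lie in $\Omega_R$. Note that $n_k|\mathcal Q_k|\le R|\Omega|$.

**Lemma 2.** *For every $\eta>0$ there is $\delta>0$ such that the following holds for all sufficiently large $\Delta$ and all $R\ge R_0(\eta,\Delta)$. Suppose that $n_K\le\ln R/\ln\ln R$. For each $k$, let $(Q_j)_{j\in I_k}$ be cells of $\mathcal Q_k$ of total area at least $(1-\delta)|\Omega_R|$, the index sets being disjoint. Fix $P_j\in\mathcal A$, let $x_j$ be independent and uniform in $Q_j$, and put*
$$U_j=\Theta_kP_jv_{x_j}\quad(j\in I_k),\qquad S=\sum_jU_j .$$
*Then, for every $w\in\mathcal H$,*
$$Z:=\mathbb E\,e^{-\|S-w\|^2/2}\le\exp\Big(-(1-\eta)\frac M2K\ln\Delta\Big).$$

The proof uses the entropy chain rule in a random order, as in [16] and in the area theorem of coding theory [17]. The geometric amplitudes imitate the power allocation of sparse superposition codes [18].

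*Proof:* It suffices to obtain $1-5\eta$ in place of $1-\eta$, for small $\eta$. Constants $C$ do not depend on $\Delta$, and all $o(1)$ terms are uniform as $R\to\infty$.

*Step 1: test vectors.* Fix $k$. Set $\nu(y,\omega)=|P_j(\omega)|^2$ when $Ry\in Q_j$ with $j\in I_k$, and $\nu=0$ elsewhere. Then $\nu\in\mathcal V_\delta$, and we choose $f$ by Lemma 1.

For $i\in I_k$, let $Ry_i$ be the center of $Q_i$, and put
$$A_i=P_i\,f(y_i,\cdot),\qquad\alpha_i=\alpha(y_i)=\langle P_i,A_i\rangle,\qquad\beta_i=\beta(y_i).$$
The rescaled cells have area $n_k/R$, so Riemann summation gives
$$n_k\sum_{i\in I_k}(\alpha_i-\beta_i/2)\ge(1-2\eta)M/2.\tag{5}$$

Let $\Gamma_j(x)=\langle P_jv_{x_j},A_iv_x\rangle$ for $x\in Q_i$, and write $x_j-x=re$ with $|e|=1$. Always $|\Gamma_j|\le C$. For $r\ge1$, stationary phase gives
$$\Gamma_j(x)^2=\frac{|P_jA_i|^2(e)+\operatorname{Im}\big[(P_j\bar A_i)^2(e)\,e^{2\mathrm ir}\big]}{\pi r}+O(r^{-2}).\tag{6}$$
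Each family has one point per cell. Hence, for every $x$ and $l$,
$$n_l\sum_{j\in I_l,\ |x_j-x|\ge R^{1/4}}\Gamma_j(x)^2\le C.\tag{7}$$

We claim that for *every* configuration $(x_j)$, all $x\in Q_i$ outside an exceptional fraction $CR^{-1/16}$ satisfy
$$\min_j|x_j-x|\ge R^{1/4},\qquad n_k\sum_{j\in I_k}\Gamma_j(x)^2\le\beta_i+o(1).\tag{8}$$

Only $O(\ln R)$ points lie within $R^{1/4}$ of $Q_i$, which proves the first assertion. Given the first assertion, points within $R^{3/4}$ of the center of $Q_i$ contribute $o(1)$ to the sum. For the other points, the nonoscillating terms in (6) form a Riemann sum for (4).

To handle the oscillating terms, tile $Q_i$ by squares of side about $R^{1/4}$. On a square centered at $x_0$, their sum, including the factor $n_k$, equals
$$\operatorname{Im}\sum_jc_j\,e^{-2\mathrm ie_j\cdot(x-x_0)}+O(R^{-1/4}),\qquad|c_j|\le\frac{Cn_k}{|x_j-x_0|},$$
where $e_j$ is the direction of $x_j-x_0$. We have $\sum|c_j|\le C$. The terms whose $e_j$ lie in any one arc of length $R^{-1/8}$ have total weight at most $CR^{-1/8}$.

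If $|e_j-e_{j'}|\ge R^{-1/8}$, the average of $e^{2\mathrm i(e_j-e_{j'})\cdot x}$ over the square is $O(R^{-1/8})$. The oscillating sum thus has mean square $O(R^{-1/8})$. Chebyshev's inequality at level $R^{-1/32}$ proves (8).

*Step 2: the chain rule.* From now on, give $(x_j)$ the tilted law with density $e^{-\|S-w\|^2/2}/Z$. With $G$ independent of the points, observe
$$Y(\phi)=\langle S-w,\phi\rangle+G(\phi).$$
Compare the law of $((x_j),Y)$ with that of independent uniform points and pure noise. The relative entropy is
$$\mathbb E\big[-\tfrac12\|S-w\|^2-\ln Z\big]+\tfrac12\mathbb E\|S-w\|^2=-\ln Z .$$

Give each index an independent uniform mark $T_j\in(0,1)$. List first all indices with $T_j>1/2$. Then list the rest of $I_K$, the rest of $I_{K-1}$, and so on, each in decreasing order of the marks.

Let $\mathcal D_i(q)$ be the expected relative entropy, with respect to the uniform law on $Q_i$, of $x_i$ given $Y$, the order and the earlier points, conditional on $T_i=q$. By the chain rule and nonnegativity,
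$$-\ln Z\ge\sum_i\int_{\Delta^{\eta-1}}^{\Delta^{-\eta}}\mathcal D_i(q)\,dq.\tag{9}$$

Fix $i\in I_k$ and $q$ in this range; we may assume $\Delta^{-\eta}<1/2$. For $j\ne i$, let $\kappa_j$ indicate that $j$ comes after $i$. These indicators are independent of each other, of the points and of $G$. For $j\in I_l$, the mean $q_j$ of $\kappa_j$ is $0$, $q$ or $1/2$ according as $l>k$, $l=k$ or $l<k$.

*Step 3: one term of the chain rule.* Put $\phi_x=\dfrac{n_k}{q\Theta_k}A_iv_x$ and $s_j(x)=\langle U_j,\phi_x\rangle$. Define
$$\begin{aligned}F(x)&=Y(\phi_x)+\langle w,\phi_x\rangle-\sum_{j\ne i}\frac{1-\kappa_j}{1-q_j}s_j(x)\\&=G(\phi_x)+s_i(x)+\sum_{j\ne i}\frac{\kappa_j-q_j}{1-q_j}s_j(x).\end{aligned}$$
The first line shows that $F$ depends only on the information available before $x_i$ is revealed. The second shows that $\mathbb EF(x_i)=n_k\alpha_i/q$. The Donsker–Varadhan inequality, followed by Jensen's inequality, gives
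$$\mathcal D_i(q)\ge\frac{n_k\alpha_i}q-\mathbb E\ln\frac1{|Q_i|}\int_{Q_i}\mathbb E\big[e^{F(x)}\mid(x_j)\big]\,dx.\tag{10}$$

The variable $(\kappa_j-q_j)/(1-q_j)$ is centered, is bounded by one, and has variance $q_j/(1-q_j)$. Therefore
$$\ln\mathbb E\big[e^{F(x)}\mid(x_j)\big]\le\frac{\|\phi_x\|^2}2+s_i+\sum_{j\ne i}\min\Big\{|s_j|,\ \frac{q_js_j^2e^{|s_j|}}{2(1-q_j)}\Big\}.\tag{11}$$
Only families $l\le k$ contribute, and for $j\in I_l$ we have $s_j=(n_k/q)\Delta^{l-k}\Gamma_j$.

Suppose that $x$ satisfies (8). Then $s_j=o(1)$ uniformly, including for $j=i$. The contributions to (11) are bounded as follows.

- By (8), the family $I_k$ contributes at most $(n_k/q)(\beta_i/2+Cq+o(1))$.
- By (7), a family $I_l$ with $l<k$ contributes at most $Cn_k\Delta^{l-k}/q^2$.
- The Gaussian term is at most $Cn_k\Delta^{-k}/q^2$.

Since $\Delta^{\eta-1}\le q\le\Delta^{-\eta}$, the total is at most
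$$\frac{n_k}q\Big(\frac{\beta_i}2+C\Delta^{-\eta}+o(1)\Big).$$

For an exceptional $x$, at most nine points of each family lie within $R^{1/4}$ of $x$. Use the bound $|s_j|$ for these points and (7) for the others. The total in (11) is then at most $C\Delta n_k=o(\ln R)$, so the exceptional set contributes $o(1)$ to the average in (10). Hence
$$\mathcal D_i(q)\ge\frac{n_k}q\Big(\alpha_i-\frac{\beta_i}2-C\Delta^{-\eta}-o(1)\Big).$$
Substituting this in (9) and using (5), we obtain
$$-\ln Z\ge K(1-2\eta)\ln\Delta\,\big[(1-2\eta)M/2-CR\Delta^{-\eta}-o(R)\big].$$
Taking $\Delta$ large, and then $R$ large, proves the lemma. □

### E. Random Waves Have Many Peaks

Let $u(x)=G(v_x)$. The fields $\sqrt2\operatorname{Re}h$ and $\sqrt2\operatorname{Im}h$ are independent copies of $u$, and the same holds for $g$. With $e_\varphi=(\cos\varphi,\sin\varphi)$, put
$$D(x)^2=\frac1{2\pi}\int_0^{2\pi}|\partial_\varphi u(x+4e_\varphi)|^2\,d\varphi .$$
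Call $x$ a *$t$-peak* of $u$ if $|u(x)|>\max\{t,10D(x)\}$. This is a version of the barrier of Nazarov and Sodin [19].

**Lemma 3.** *(a) If $x$ is a $t$-peak of $\sqrt2\operatorname{Re}h$ or $\sqrt2\operatorname{Im}h$, then $h$ has a zero within distance 4 of $x$.*

*(b) For fixed $C_1$ and all $s\ge C$, we have $\Pr\big(\int_{|x|\le C_1R}u^2>sR^2\big)\le e^{-csR}$.*

*Proof:* (a) The mean of $u$ on the circle of radius 4 about $x$ is $J_0(4)u(x)$, and $J_0(4)<-1/3$. On this circle, $u$ differs from its mean by at most $\pi D(x)$. So the sign of $u$ on the whole circle is opposite to that of $u(x)$.

If $h$ had no zero in the closed disc, we could write $h=|h|e^{\mathrm i\psi}$ there with $\psi$ smooth. The Helmholtz equation gives $\nabla\cdot(|h|^2\nabla\psi)=0$. The boundary values of $\psi$ lie in one open interval of length $\pi$ on which $u$ has the boundary sign. By the maximum principle, $\psi(x)$ lies in the same interval, which is a contradiction.

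(b) The integral is a Gaussian quadratic form with trace $O(R^2)$. Its eigenvalues are $2\pi\int_0^{C_1R}J_l(r)^2r\,dr$, and these are $O(R)$ uniformly in $l$ by the Agmon–Hörmander estimate [20]. Chernoff's bound gives the claim. □

For a square $Q$, a measurable set $E$ and $\Theta>0$, define
$$\chi_Q(P)=\frac1{|Q|}\int_{Q\cap E}e^{\mathrm i\Theta G(Pv_x)}\,dx .$$

**Lemma 4.** *There are absolute constants $C_*$ and $C_2$ with the following property. For each $n=\Theta t\ge1$ there is a random $P\in\mathcal H$, independent of $G$, such that*
$$\Psi_Q:=\mathbb E_P\big[\mathbf 1\{P\in\mathcal A\}\,|\chi_Q(P)|^2\big]\ge e^{-C_2n}$$
*whenever both of the following hold: at least half of $Q$ consists of points of $E$ with $D\le t$, and the $t$-peaks in $Q\cap E$ have area at most $e^{-C_2n}|Q|$.*

*Proof:* Let $\Xi$ be real white noise with intensity $d\varphi/2\pi$, and put
$$\zeta(\omega)=\int\partial_\varphi e^{4\mathrm i\omega\cdot e_\varphi}\,\Xi(d\varphi).$$
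Then $\zeta\in\mathcal H$, and $\hat\zeta(l)$ is Gaussian with variance $l^2J_l(4)^2$. In particular $\hat\zeta(0)=0$, and $\sum_le^{|l|}|\hat\zeta(l)|$ has a Gaussian tail by Fernique's theorem. Given $G$, the variable $G(\zeta v_x)$ is $\mathcal N(0,D(x)^2)$.

Take $P=\theta+\sqrt{2/n}\,\zeta$, with $\theta$ independent and uniform on $[1,2]$. Then $\mathbb E_\zeta\chi_Q(P)$ differs by at most $e^{-C_2n}$ from
$$\Phi(\theta)=\frac1{|Q|}\int_{(Q\cap E)\setminus\{t\text{-peaks}\}}\exp\big(\mathrm i\theta\Theta u(x)-nD(x)^2/t^2\big)\,dx .$$
The function $\Phi$ is entire, and $\Phi(0)\ge e^{-n}/4$. Away from the peaks, $|u|\le\max\{t,10D\}$. For complex $|\theta|\le3$, it follows that
$$\ln|\Phi(\theta)|\le n\sup_{s\ge0}\big(3\max\{1,10s\}-s^2\big)=225n .$$

The two-constants theorem, applied in the disc $|\theta|<3$ slit along $[1,2]$, gives $\max_{[1,2]}|\Phi|\ge e^{-Cn}$. Cauchy's estimate gives $|\Phi'|\le e^{225n}$ on $[1,2]$. Hence $\int_1^2|\Phi|\,d\theta\ge e^{-C_3n}$ for an absolute constant $C_3$.

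By the Gaussian tail of $\zeta$, we can fix $C_*$ so that $\Pr(P\notin\mathcal A)\le e^{-C_3n}/4$ for all $n\ge1$. With $C_2=2C_3+2$, we get $\mathbb E_P[\mathbf 1\{P\in\mathcal A\}|\chi_Q(P)|]\ge e^{-C_3n}/2$. The Cauchy–Schwarz inequality finishes the proof. □

**Lemma 5.** *For every $\eta>0$ there are $\delta>0$ and $b_0$ such that the following holds. If $b_0\le b\le\ln R$, $t\ge\ln b$, and $E\subset\Omega_R$ is a fixed measurable set with $|E|\ge(1-\delta)|\Omega_R|$, then*
$$\Pr\big(|\{t\text{-peaks in }E\}|\le e^{-b}|\Omega_R|\big)\le\exp\Big(-\frac M2\Big[\ln\frac b{t^2}-\eta\ln b\Big]\Big).$$

*Proof:* We may assume $b/t^2>b^\eta$. Apply Lemma 2 with $\eta/4$, call its area tolerance $\delta_1$, and set $\delta=\delta_1/10$. Fix a large $\Delta$, and let $K$ be maximal subject to $n_K\le b/\ln b$. Then
$$K\ln\Delta\ge\ln(b/t^2)-\ln\ln b-\ln\Delta .$$

Interior estimates for the Helmholtz equation give $\int_{\Omega_R}D^2\le C\int_{|x|\le C_1R}u^2$. By Lemma 3(b), except with probability $e^{-cR(\ln b)^2}$, the set where $D>t$ has area at most $\delta|\Omega_R|$ in $\Omega_R$.

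Suppose that this holds and that the event in the lemma occurs. Since $C_2n_k\le b/2$, Markov's inequality shows that the cells of $\mathcal Q_k$ satisfying the hypotheses of Lemma 4, with $\Theta=\Theta_k$, cover a fraction at least
$$1-4\delta-e^{-b/2}-o(1)\ge1-\delta_1$$
of $\Omega_R$. So there are families $(I_k)$ as in Lemma 2 with
$$\prod_j\Psi_{Q_j}\ge e^{-C_2KR|\Omega|}.\tag{12}$$

Now fix such families. Expand each $|\chi_{Q_j}|^2$ using two independent uniform points $x_j,x_j'\in Q_j$, and average over $G$. This produces the positive quantity $e^{-\|S-S'\|^2/2}$, where $S'$ is formed from the $x_j'$. We may therefore drop the indicators of $E$. Conditioning on the $P_j$ and $x_j'$, and applying Lemma 2 with $w=S'$, gives
$$\mathbb E\prod_j\Psi_{Q_j}\le\exp\Big(-\Big(1-\frac\eta4\Big)\frac M2K\ln\Delta\Big).$$

There are at most $2^{KR|\Omega|}$ choices of families. By Markov's inequality and a union bound, (12) holds for some choice with probability at most
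$$\exp\Big(CKR-\Big(1-\frac\eta4\Big)\frac M2K\ln\Delta\Big).$$
Taking $\Delta$ large, and then $b_0$ large, proves the lemma. □

### F. Proof of Theorem 3: Achievability

**Lemma 6.** *For every $\eta>0$ there is $b_0$ such that, for $b_0\le b\le\ln R$ and $\tau\ge1$,*
$$\Pr(p<e^{-6b}/\tau)\le\exp\big(-M[(1-\eta)\ln b+\ln^+(b/\tau)]\big).$$

*Proof:* We obtain $1-5\eta$ in place of $1-\eta$, which suffices. Take $\delta$ from Lemma 5. Call a probability *negligible* if it is at most $e^{-3M\ln b}$. By Lemma 3(b), except with negligible probability,
$$\int_{|x|\le C_1R}|f|^2\le R^2(\ln b)^{3/2}\qquad\text{for }f=g\text{ and }f=h,\tag{13}$$
where the ball of integration contains $\Omega_R$.

Take a square grid of side $\sqrt R$, and call a cell a *block* if it lies in $\Omega_R$ at distance at least 5 from the boundary. A block is *rich* if the $(\ln b)$-peaks of $\sqrt2\operatorname{Re}h$ or of $\sqrt2\operatorname{Im}h$ have area greater than $e^{-b}R$ in it. Let $\mathcal B$ be the event that fewer than $\delta|\Omega|R/2$ blocks are rich.

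On $\mathcal B$, the other blocks form a set $E$ for which the event of Lemma 5 occurs for both of these independent waves. There are at most $2^{|\Omega|R}$ possible sets $E$, so
$$\Pr(\mathcal B)\le e^{-(1-2\eta)M\ln b}.\tag{14}$$

*Case 1: $\mathcal B$ occurs.* Condition on an $h$ satisfying (13). The set $E=\{x\in\Omega_R:|h(x)|\le(\ln b)/2\}$ has area at least $(1-\delta)|\Omega_R|$.

Put $t=\sqrt\tau\ln b$. At a $t$-peak in $E$ of $\sqrt2\operatorname{Re}g$ or $\sqrt2\operatorname{Im}g$, we have $|g|>t/\sqrt2>\sqrt\tau|h|$. Applying Lemma 5 to these two independent waves gives
$$\Pr(p\le e^{-b}\mid h)\le\exp\big(-M[\ln^+(b/\tau)-2\eta\ln b]\big).\tag{15}$$

*Case 2: $\mathcal B$ does not occur.* Condition on $h$, and choose $n=\lfloor\delta'R\rfloor$ rich blocks, no two of which touch. Here $\delta'>0$ is a small constant.

For each chosen block, select a maximal 2-separated set of zeros of $h$ within distance 4 of the block. By Lemma 3(a), the discs of radius 6 about these zeros cover the peaks in the block. So each block receives at least $ce^{-b}R$ zeros. Call the block *blind* if $|g|\le e^{-b}$ at half or more of them.

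Fix $r=\lceil n/2\rceil$ of the blocks, and pick one selected zero $z_i$ uniformly from each. If all $r$ blocks are blind, then $\max_i|g(z_i)|\le e^{-b}$ with probability at least $2^{-r}$ over these picks.

For any fixed picks, the covariance matrix $\Sigma$ of $(g(z_i))$ satisfies
$$\|\Sigma-I\|_F^2\le\sum_{i\ne j}\frac C{|z_i-z_j|}\le Cr\sqrt{r/R}\le\frac r8,$$
provided that $\delta'$ is small. At least $r/2$ eigenvalues of $\Sigma$ are therefore at least $1/2$. Projecting onto their eigenvectors gives
$$\Pr\Big(\sum_i|g(z_i)|^2\le re^{-2b}\Big)\le(Ce^{-2b})^{r/2}.$$
The probability that some $r$ of the blocks are blind is thus at most $2^{n+r}(Ce^{-2b})^{r/2}\le e^{-cbR}$, which is negligible.

Otherwise there are at least $ce^{-b}R^2$ zeros $z$ of $h$, mutually 2-separated and at distance at least 1 from the boundary, at which $|g(z)|>e^{-b}$. By (13) and interior estimates, all but $Ce^{-2b}R^2(\ln b)^{3/2}$ of them satisfy $|\nabla g|,|\nabla h|\le e^b$ within distance $1/2$.

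Around each remaining zero, on the disc of radius $e^{-2b}/(3\sqrt\tau)$,
$$|g|>\tfrac23e^{-b},\qquad\sqrt\tau|h|\le\tfrac13e^{-b}.$$
These discs are disjoint, so $p\ge ce^{-5b}/\tau\ge e^{-6b}/\tau$.

Multiplying (14) by (15) and adding the negligible probabilities proves the lemma. □

To finish, take $b=B/7$. For independent uniform ports, the average outage probability is
$$\mathbb E(1-p)^N\le\exp(-\Lambda e^{-6b})+\Pr(p<e^{-6b}/\tau).$$
Since $\Lambda e^{-6b}\ge Me^{B/7}$, the first term is negligible, and Lemma 6 gives (1). For $N=\infty$, outage implies $p=0$, so the same bound applies. □

### G. Proof of Theorem 4

If $B\ge B_0$ for a sufficiently large constant $B_0$, then (2) follows from Theorem 3, because $M\ln B\le\Lambda$. If $B<B_0$, the right side of (2) is of order $\min\{\Lambda,W\}$, and we argue as follows.

*Upper bound.* If $\Lambda\le Me^{B_0}$, use Theorem 1(a). Otherwise $R\le e^{B_0}$, and $\varepsilon^*(N,\tau)\ge\varepsilon^*(\infty,1)\ge c$ by Appendix B.

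*Lower bound.* For $R$ above a constant, Lemma 6 with a fixed large $b$ gives $\Pr(p<c/\tau)\le e^{-M}$. Hence
$$1-\varepsilon^*\ge(1-e^{-M})(1-e^{-c\Lambda}).$$
As $M$ is bounded below, this implies $\ln(1/\varepsilon^*)\ge c\min\{\Lambda,W\}$. For bounded $R$, apply (3) to the sub-aperture $\Omega_{2\pi}$. □
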